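# GROUPOID MODELS FOR INTERACTION GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Renault identified the crossed product attached to a semigroup of local homeomorphisms with a groupoid C\*-algebra. They assumed that the enveloping group is amenable, that a second Ore condition holds, and that the cocycle never vanishes. We compute the crossed product without these three assumptions, as a special case of a theorem in which no semigroup appears. We also determine exactly which interaction groups on $C(X)$ have a groupoid model of the Exel–Renault kind. An example shows that, without the second Ore condition, essential C\*-algebras of non-Hausdorff groupoids do occur.

## 1. Introduction

Let $X$ be a compact Hausdorff space and let $G$ be a discrete group. An *interaction group* on $A=C(X)$, in the sense of Exel [7: 3.1], is a family $V=\{V_g\}_{g\in G}$ of positive unital operators on $A$ such that

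(i) $V_1=\mathrm{id}$,

(ii) $V_gV_hV_{h^{-1}}=V_{gh}V_{h^{-1}}$ and $V_{g^{-1}}V_gV_h=V_{g^{-1}}V_{gh}$,

(iii) $V_g(ab)=V_g(a)V_g(b)$ whenever $b\in V_{g^{-1}}(A)$.

Exel and Renault [12] start from a subsemigroup $P$ with $G=P^{-1}P$, a right action $\theta$ of $P$ on $X$ by surjective local homeomorphisms, and a system of weights $\omega$ called a normalized coherent cocycle. They obtain an interaction group by setting
$$V_{n^{-1}m}(f)(y)=\sum_{\theta_n(x)=y}\omega(n,x)f(\theta_m(x)).$$
Their main theorem [12: 6.6] says that $C(X)\rtimes_VG$ is the C\*-algebra of the groupoid
$$\mathcal G_\theta=\{(x,nm^{-1},y): n,m\in P,\ \theta_n(x)=\theta_m(y)\},$$
under three further hypotheses: $G$ is amenable, $G=PP^{-1}$, and $\omega$ never vanishes. Our aims are to remove all three, and to find out how far a theorem of this form can be extended.

The operators $E_g=V_gV_{g^{-1}}$ are commuting conditional expectations, so their finite products $E_F$ are conditional expectations too. Call a conditional expectation *étale* if it has the form
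$$E(f)(x)=\sum_{y\sim x}\rho(y)f(y),$$
where $\sim$ is the equivalence relation defined by its range and $\rho$ is continuous. For an arbitrary interaction group on $C(X)$, over an arbitrary group, we prove in (8.1) that the crossed product is canonically the C\*-algebra of an étale groupoid of triples $(x,g,y)$ *if and only if every $E_F$ is faithful and étale*.

The examples of [12] may fall outside this class once the three hypotheses are dropped. We therefore work with a larger class, the *étale interaction groups* of (5.1), which contains all of them. To each such $V$ we attach a groupoid of germs $\mathcal G$, and our main result (6.1) presents the crossed product as an explicit quotient of $C^*(\mathcal G)$. When $\mathcal G$ is Hausdorff, this quotient is the full C\*-algebra of a reduction of $\mathcal G$. When the $E_g$ are faithful and $G$ is amenable, it is the essential C\*-algebra of $\mathcal G$.

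For semigroup actions the outcome is as follows. Amenability may simply be deleted from [12: 6.6]. If $\omega$ has zeros, $\mathcal G_\theta$ must be replaced by a reduction of an open subgroupoid. If $G\ne PP^{-1}$, there may be no Hausdorff model with unit space $X$ at all, as our last section shows.

Let us indicate what is due to earlier work. The representation in section 2 is a fibrewise version of Exel's regular representation, and for faithful $E_g$ the norm formula (2.5) is a variant of results in [7: §§8–10]. For a single transfer operator, Bardadyn, Kwaśniewski and Lebedev [3] use the potential $\rho$ and the representation on $\ell^2(X)$. They show that the core is a limit of type I algebras, and obtain a Renault–Deaconu model when $\rho$ is continuous. Sections 3 to 5 extend these ideas to the commuting family $\{E_g\}$.

Cuntz–Pimsner algebras of proper product systems over semigroups with $G=PP^{-1}$ are described by Fell bundles in [2] and [14]. Albandik and Meyer [2] also give groupoid models for them which need neither amenability nor coherence, so the removal of amenability alone is close to their work. Groupoids of directed semigroup actions are studied in [15], and dilations of the interaction groups of [12] in [1]. Essential groupoid C\*-algebras come from [11] and [13], and they arise from algebraic actions of semigroups in [5]. To our knowledge, neither (6.1) nor (8.1) is covered by these works.

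## 2. Redundancies

Fix an interaction group $(C(X),G,V)$. We first collect some facts from [7: §§2, 3]. For any partial representation $v$, the elements $e_g=v_gv_{g^{-1}}$ are commuting idempotents, and
$$v_ge_h=e_{gh}v_g,\qquad v_{g_1}\cdots v_{g_n}=e_{g_1}e_{g_1g_2}\cdots e_{g_1\cdots g_n}\,v_{g_1\cdots g_n}.\tag{2.1}$$
This applies in particular to $V$. The map $E_g$ is a conditional expectation onto $A_g:=V_g(A)$, and $V_g$ restricts to an isomorphism $A_{g^{-1}}\to A_g$ with inverse $V_{g^{-1}}$.

The letters $F$ and $H$ will always denote finite subsets of $G$ containing $1$, and limits over them are taken along inclusion. Put $E_F=\prod_{g\in F}E_g$ and $A_F=\bigcap_{g\in F}A_g$. We say that $V$ is *non-degenerate* if every $E_g$, and hence every $E_F$, is faithful.

The Toeplitz algebra $\mathcal T$ is the universal C\*-algebra generated by a unital image of $A$ and a \*-partial representation $v$ of $G$ satisfying $v_gav_g^*=V_g(a)e_g$. Put $e_F=\prod_{g\in F}e_g$. A *monomial* is an expression
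$$t=a_0v_{g_1}a_1\cdots v_{g_n}a_n,\qquad a_i\in A.$$
Its *degree* is $g_1\cdots g_n$, its *support* is $\{1,g_1,g_1g_2,\dots,g_1\cdots g_n\}$, and its *operator* is
$$\hat t(f)=a_0V_{g_1}\big(a_1\cdots V_{g_n}(a_nf)\big),\qquad f\in A.$$
We extend the notation $\hat t$ to linear combinations of monomials. Inspection of the relations gives:

**(2.2)** *The partial representation identities and the covariance relation each equate two monomials having the same degree, support and operator.*

Let $\mathcal T_g$ be the closed span of the monomials of degree $g$. Let $\mathcal K_F$ be the C\*-algebra spanned by those of degree $1$ with support contained in $F$.

**2.3. Definition.** An *$F$-redundancy* is an element $k\in\mathcal K_F$ with $kAe_F=0$. The *crossed product* $C=C(X)\rtimes_VG$ is the quotient of $\mathcal T$ by the ideal generated by all redundancies. We write $q:\mathcal T\to C$ for the quotient map and $C_g$ for the closure of $q(\mathcal T_g)$.

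This is [7: 6.1, 6.2]. There redundancies are indexed by words, but by (2.1) only the support of the word matters. Non-degeneracy is a standing assumption in [7]. The definition makes sense without it, and we do not assume it.

If $g^{-1}\in H$, then $v_gae_H=v_gav_g^*v_ge_H=V_g(a)e_{gH}v_g$. Applying this repeatedly, from right to left, we get
$$t\,a\,e_F=\hat t(a)e_F\tag{2.4}$$
for every monomial $t$ of degree $1$ with support in $F$. In particular $e_Fae_F=E_F(a)e_F$.

Let $M_H$ be the set of probability measures $\chi\circ E_H$, where $\chi$ is a character of $A_H$, and let $L_H=\bigoplus_{\mu\in M_H}L^2(\mu)$. Suppose that $g^{-1}\in H$ and $\mu\in M_H$. Since $E_HV_{g^{-1}}=V_{g^{-1}}E_{gH}$, the measure $g\mu:=\mu\circ V_{g^{-1}}$ lies in $M_{gH}$, and $g^{-1}(g\mu)=\mu$. Moreover
$$(g\mu)(|V_gf|^2)\le\mu(|f|^2),\qquad (g\mu)\big(f'\,V_g(f)\big)=\mu\big(V_{g^{-1}}(f')\,f\big).$$
So $V_g$ induces a contraction $L^2(\mu)\to L^2(g\mu)$ whose adjoint is induced by $V_{g^{-1}}$.

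On $\bigoplus_HL_H$, let $A$ act by multiplication. Let $v_g$ act by these contractions when $g^{-1}\in H$, and by zero otherwise. A monomial $t$ of degree $g$ and support $F$ then vanishes on $L_H$ unless $F\subseteq gH$, in which case it acts as $\hat t:L^2(\mu)\to L^2(g\mu)$. By (2.2) we obtain a representation $\lambda$ of $\mathcal T$. Put
$$\|t\|_H=\big\|\lambda(t)|_{L_H}\big\|,\qquad t\in\mathcal T.$$

**2.5. Proposition.**

(i) *An element $k\in\mathcal K_F$ is an $F$-redundancy if and only if $\|k\|_F=0$.*

(ii) *For $k\in\mathcal T_1$ one has $\|q(k)\|=\lim_H\|k\|_H$.*

(iii) *If $V$ is non-degenerate, then $\|q(ae_F)\|=\|a\|$ for all $a\in A_F$. In particular $q$ is injective on $A$.*

*Proof.* (i) For $a\in A$,
$$\|ae_F\|^2\le\|E_F(|a|^2)\|=\sup_{\mu\in M_F}\mu(|a|^2)\le\|ae_F\|_F^2 .$$
So $\|\cdot\|_F$ is the original norm on $\overline{Ae_F}$. By (2.4) this space contains $kAe_F$. Hence $kAe_F=0$ if and only if $\lambda(k)$ vanishes on $\lambda(Ae_F)L_F$, which spans a dense subspace of $L_F$.

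(ii) If $k\in\mathcal K_F$ and $H\supseteq F$, then (i) gives $\|q(k)\|\le\|k\|_H$. By approximation, $\|q(k)\|\le\liminf_H\|k\|_H$ on $\mathcal T_1$.

For the converse consider the seminorm $N(t)=\limsup_H\|t\|_H$. Its null space is a closed left ideal. It is also a right ideal, because $\|ta\|_H\le\|t\|_H\|a\|$, and $\|tv_g\|_H\le\|t\|_{gH}$ when $g^{-1}\in H$. An $F$-redundancy is an $H$-redundancy for every $H\supseteq F$, so by (i) this ideal contains $\ker q$. Therefore $N(t)\le\|q(t)\|$.

(iii) For $H\supseteq F$, the map $a\mapsto\lambda(ae_F)|_{L_H}$ is a \*-homomorphism on $A_F$. The operator $\lambda(ae_F)$ sends $1\in L^2(\mu)$ to $a$, so the map is injective when $E_H$ is faithful. Now apply (ii). ∎

## 3. The core

The next result holds for every interaction group on $C(X)$. It will supply the amenability which we do not assume of $G$.

Let $I_F$ be the closed span of the monomials of degree $1$ whose support is exactly $F$. Then $I_F^*=I_F$ and $I_FI_H\subseteq I_{F\cup H}$.

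**3.1. Proposition.** *Let $\varphi$ be a \*-homomorphism on $\mathcal T_1$ such that, for every $F$, one has $\varphi(k)=0$ whenever $k\in I_F$ and $\|k\|_F=0$. Then each $\varphi(\mathcal K_F)$ is of type I, and $\varphi(\mathcal T_1)$ is nuclear.*

*Proof.* Let $t$ be a monomial of degree $1$ and support $F$, with coefficients of norm at most one. By positivity and (2.1),
$$|\hat t(f)|\le V_{g_1}\cdots V_{g_n}(|f|)=E_F(|f|).$$
On the support of $\mu\in M_F$ the right-hand side is the constant $\mu(|f|)$. So for $x$ in that support, $f\mapsto\hat t(f)(x)$ is a functional of norm at most one on $L^2(\mu)$. It follows that $\sum_j|\hat t(f_j)(x)|^2\le1$ for every finite orthonormal family of continuous functions $f_j$. Integrating, we see that $\hat t$ has Hilbert–Schmidt norm at most one on $L^2(\mu)$.

Let $B=\lambda(I_F)|_{L_F}$, let $k\in B$ come from a finite sum of monomials, and put $b=(k^*k-\epsilon)_+$ with $\epsilon>0$. The rank of $b$ on $L^2(\mu)$ is bounded independently of $\mu$. Thus $\overline{bBb}$ has a separating family of representations of bounded dimension, so it is subhomogeneous. Every irreducible representation of $B$ therefore sends $b$ to an operator of finite rank, and $k$ to a compact operator. Hence $B$ is liminal, and so is its quotient $\varphi(I_F)$.

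List the subsets $H\subseteq F$ containing $1$ by non-increasing cardinality. The partial sums of the $\varphi(I_H)$ form a finite composition series of $\varphi(\mathcal K_F)$ with liminal subquotients. So $\varphi(\mathcal K_F)$ is of type I, and the inductive limit $\varphi(\mathcal T_1)$ is nuclear. ∎

The assignments $a\mapsto q(a)\otimes1$ and $v_g\mapsto q(v_g)\otimes g$ define a homomorphism $C\to C\otimes C_r^*(G)$. Slicing with the canonical trace gives a conditional expectation $\mathcal E:C\to C_1$ which vanishes on $C_g$ for $g\ne1$.

**3.2. Corollary.** *The algebra $C_1$ is nuclear. If $G$ is amenable, then $\mathcal E$ is faithful and $C$ is nuclear.*

*Proof.* By (2.5.i) we may take $\varphi=q$ in (3.1). Over an amenable group, a graded C\*-algebra with such an expectation is the reduced algebra of its Fell bundle, so the expectation is faithful [6: 2.12, 4.7]. It is nuclear when its unit fibre is [10: 25.10]. ∎

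## 4. A partial representation

Given a conditional expectation $E$ on $C(X)$, write $x\sim y$ if every function in its range takes the same value at $x$ and $y$. The measure $f\mapsto E(f)(x)$ depends only on the class of $x$, and is carried by that class. We call $E$ *atomic* if all these measures are purely atomic. In this case
$$E(f)(x)=\sum_{y\sim x}\rho(y)f(y)$$
for a unique $\rho:X\to[0,1]$, called the *potential* of $E$. It sums to one on each class.

In this section we assume that every $E_g$ is atomic. The subscripts $g$ and $F$ on $\sim$ and $\rho$ refer to $E_g$ and $E_F$.

Write $x\to_gy$ if $V_g(f)(x)=f(y)$ for all $f\in A_{g^{-1}}$. This closed relation matches the classes of $\sim_g$ bijectively with those of $\sim_{g^{-1}}$, and it is equivalent to $y\to_{g^{-1}}x$. Since $V_g=V_gE_{g^{-1}}$, the operator $V_g$ is given by the matrix
$$V_g(x,y)=\rho_{g^{-1}}(y)\,[x\to_gy],$$
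where brackets denote truth values. Composition of such operators corresponds to matrix multiplication. So each $\hat t$ has a unique matrix, and each $E_F$ is atomic.

The following balance identity is the basis of the construction.

**4.1. Lemma.** *Let $g\in F$ and $x\to_gy$. Then there is $m\ge0$ such that*
$$\rho_F(x)=m\,\rho_g(x),\qquad\rho_{g^{-1}F}(y)=m\,\rho_{g^{-1}}(y).$$

*Proof.* Put $m=\sum_{z\sim_gx}\rho_F(z)$. Since $z\sim_gx$ implies $z\sim_Fx$, the $(x,x)$ entry of $E_F=E_FE_g$ is the first equation.

Next compare the $(x,y)$ entries in $E_FV_g=V_gE_{g^{-1}F}$. We have $z\to_gy$ exactly when $z\sim_gx$, so the left entry is $m\rho_{g^{-1}}(y)$. If $V_g(x,z)>0$, then $z\sim_{g^{-1}}y$ and hence $z\sim_{g^{-1}F}y$. So the right entry is $\rho_{g^{-1}F}(y)$. ∎

Put $U_g=\{\rho_g>0\}$, $U_F=\{\rho_F>0\}$, and
$$Z_g=\{(x,y)\in U_g\times U_{g^{-1}}:x\to_gy\}.$$

**4.2. Corollary.** *One has $U_F=\bigcap_{g\in F}U_g$. If $(x,y)\in Z_g$ and $h\in G$, then $x\in U_h$ if and only if $y\in U_{g^{-1}h}$.*

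*Proof.* One inclusion follows from (4.1), and the other from $E_F(x,x)\ge\prod_{g\in F}E_g(x,x)$. For the second assertion apply (4.1) to $F=\{1,g,h\}$. Both conditions say that $m>0$. ∎

Define $\sigma_g$ on $\ell^2(X)$ by the matrix
$$\sigma_g(x,y)=\rho_g(x)^{1/2}\rho_{g^{-1}}(y)^{1/2}\,[x\to_gy].$$
This is a direct sum of rank one partial isometries, one for each matched pair of classes. Its matrix is positive exactly on $Z_g$, and $\sigma_g^*=\sigma_{g^{-1}}$.

**4.3. Proposition.** *There is a representation $\Pi$ of $\mathcal T$ on $\ell^2(X)$ in which $A$ acts by multiplication and $\Pi(v_g)=\sigma_g$. For a monomial $t$ of degree $g$ and support $F$,*
$$\Pi(t)(x,y)=\begin{cases}\rho_F(x)^{1/2}\,\hat t(x,y)\,\rho_{g^{-1}F}(y)^{-1/2},&\text{if }x\in U_F\text{ and }y\in U_{g^{-1}F},\\[2pt]0,&\text{otherwise.}\end{cases}$$

*Proof.* Put $\Pi(t)=a_0\sigma_{g_1}a_1\cdots\sigma_{g_n}a_n$. If $\Pi(t)(x,y)\ne0$, there are points $x=x_0,\dots,x_n=y$ with $(x_{j-1},x_j)\in Z_{g_j}$. Since $x_j\in U_1=X$, repeated use of (4.2) gives $x\in U_{g_1\cdots g_j}$ for every $j$. Thus $x\in U_F$, and likewise $y\in U_{g^{-1}F}$.

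For $h\in H$, Lemma (4.1) gives the matrix identity
$$\rho_H^{1/2}\,V_h=\sigma_h\,\rho_{h^{-1}H}^{1/2}.$$
Applying it $n$ times, from left to right, we obtain $\rho_F^{1/2}\,\hat t=\Pi(t)\,\rho_{g^{-1}F}^{1/2}$. This proves the formula.

In particular $\Pi(t)$ depends only on the degree, support and operator of $t$. By (2.2), the defining relations of $\mathcal T$ hold. ∎

Let $\xi_{F,x}$ be the unit vector which equals $\rho_F^{1/2}$ on the $\sim_F$-class of $x$ and vanishes elsewhere. By (4.3), $p_F:=\Pi(e_F)$ has matrix
$$p_F(x,y)=\rho_F(x)^{1/2}\rho_F(y)^{1/2}\,[x\sim_Fy],$$
so it is the projection onto the closed span of these vectors. Let $Q_F$ be the projection onto $\ell^2(U_F)$.

**4.4. Proposition.** *For $k\in\mathcal T_1$ one has*
$$\|q(k)\|=\lim_F\|\Pi(k)Q_F\|.$$
*Moreover $\Pi(\mathcal T_1)$ is nuclear.*

*Proof.* If $\mu\in M_F$ is the measure $f\mapsto E_F(f)(x)$, then $a\mapsto a\xi_{F,x}$ extends to a unitary from $L^2(\mu)$ onto $\ell^2(\{y\in U_F:y\sim_Fx\})$. By (2.4), these unitaries intertwine $\lambda$ and $\Pi$ on $\mathcal K_F$. Hence $\|k\|_F=\|\Pi(k)Q_F\|$ for $k\in\mathcal K_F$, and the formula follows from (2.5.ii).

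For $k\in I_F$ we have $\Pi(k)=\Pi(k)Q_F$ by (4.3). So (3.1) applies to $\Pi$. ∎

## 5. The groupoid of germs

**5.1. Definition.** A conditional expectation on $C(X)$ is *étale* if it is atomic and its potential is continuous. An element $h\in G$ is *étale* if $E_h$ and $E_{h^{-1}}$ are. The interaction group $V$ is *étale* if each $g\in G$ has a factorization $g=h_1\cdots h_k$ into étale elements such that $V_g=V_{h_1}\cdots V_{h_k}$.

For example, $V$ is étale if every $E_g$ has finite Watatani index, since the potential is then the reciprocal of the index. In general the potentials may have zeros, and the classes may be infinite.

**5.2. Standing Hypothesis.** Until the end of section 7, $V$ is an étale interaction group over an arbitrary discrete group $G$.

Each $V_g$ is then given by a matrix, so each $E_g$ is atomic and section 4 applies. The first assertion below is from [3: §1]. We include its short proof.

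**5.3. Lemma.** *If $E$ is étale with potential $\rho$, then the quotient map $X\to X/\!\sim$ restricts to a local homeomorphism on $U=\{\rho>0\}$. If $h$ is étale, both coordinate projections $Z_h\to X$ are local homeomorphisms.*

*Proof.* Given $x_0\in U$, use regularity of measures to choose $0\le f\le1$, equal to one near $x_0$, with $E(f)(x_0)<\frac32\rho(x_0)$. On a neighbourhood of $x_0$ we have $f=1$, $\rho>\frac34\rho(x_0)$ and $E(f)<\frac32\rho(x_0)$. This neighbourhood cannot contain two distinct equivalent points.

The image of an open set $W\subseteq U$ is the union of the open sets $\{E(f)>0\}$, with $0\le f\in C_c(W)$. This proves the first assertion.

The second follows because $Z_h$ is the fibre product of $U_h$ and $U_{h^{-1}}$ over the common spectrum of $A_h\cong A_{h^{-1}}$. ∎

A *branch* of an étale element $h$ is a homeomorphism $\phi$ between open subsets of $X$ such that $(\phi(y),y)\in Z_h$ for all $y$ in its domain. By (5.3), each point of $Z_h$ lies on a branch, and determines the germ of that branch.

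**5.4. Definition.** Consider the pairs $(g,\phi)=(h_1\cdots h_k,\ \phi_1\circ\cdots\circ\phi_k)$, where each $\phi_i$ is a branch of an étale element $h_i$. We let $\mathcal G$ be the groupoid of their germs $[g,\phi,y]$. Two germs at $y$ are equal when the group elements are equal and the maps agree near $y$.

The germ $[g,\phi,y]$ has source $y$ and range $\phi(y)$. The sets $B(g,\phi)=\{[g,\phi,y]:y\in\operatorname{dom}\phi\}$ are open bisections, and they make $\mathcal G$ an étale groupoid with unit space $X$ [8: §4]. It need not be Hausdorff.

Let $\mathcal G_g$ be the clopen set of germs with first entry $g$. For étale $h$ we regard $Z_h$ as an open subset of $\mathcal G_h$.

**5.5. Lemma.**

(i) *For any factorization as in (5.1), $\sigma_g=\sigma_{h_1}\cdots\sigma_{h_k}$.*

(ii) *Each $U_F$ is open, and $Y:=\bigcap_F\overline{U_F}$ is a closed $\mathcal G$-invariant set. If $V$ is non-degenerate, then $Y=X$.*

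(iii) *If $\Sigma=\Sigma^{-1}$ is a set of étale elements within which the factorizations of (5.1) can always be chosen, then the sets $Z_h$, $h\in\Sigma$, generate $\mathcal G$.*

*Proof.* (i) Let $F$ be the support of $v_{h_1}\cdots v_{h_k}$. By (2.1), $V_g=E_FV_g$. Hence $E_g=E_FE_g=E_F$ and $p_F=\sigma_g\sigma_g^*$. Using (2.1) again, $\sigma_{h_1}\cdots\sigma_{h_k}=p_F\sigma_g=\sigma_g$.

All these matrices have non-negative entries. Consequently $Z_g$ is the union of the graphs of the maps $\phi_1\circ\cdots\circ\phi_k$, where $\phi_i$ is a branch of $h_i$. This proves (iii), on taking $g$ étale and $h_i\in\Sigma$.

It also shows that $U_g$, the first projection of $Z_g$, is open. So $U_F$ is open, and $Y$ is invariant, by (4.2). Finally, if $E_F$ is faithful then $U_F$ is dense. ∎

Let $\mathcal C_c(\mathcal G)$ be the convolution algebra spanned by the spaces $C_c(B(g,\phi))$, and let $D=C^*(\mathcal G)$ be its enveloping C\*-algebra [8: §3]. We have $\mathcal C_c(\mathcal G)=\bigoplus_g\mathcal C_c(\mathcal G_g)$, and we denote the closures of the summands by $D_g$. The formula
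$$\pi(f)\delta_y=\sum_{s(\gamma)=y}f(\gamma)\,\delta_{r(\gamma)}$$
defines a representation of $D$ on $\ell^2(X)$.

**5.6. Proposition.** *For each $g\in G$, the spaces $\pi(D_g)$ and $\Pi(\mathcal T_g)$ have the same closure $B_g$. In particular $\pi(D_1)=\Pi(\mathcal T_1)$.*

*Proof.* Let $h$ be étale and let $a_n=\min\{1,\max\{0,n\rho_h-1\}\}\in C_c(U_h)$. The continuous functions $E_h((1-a_n)^2)$ decrease pointwise to zero. By Dini's theorem,
$$\|(1-a_n)\sigma_h\|^2\le\|E_h((1-a_n)^2)\|\to0 .$$
Defining $b_n$ in the same way from $h^{-1}$, we get $a_n\sigma_hb_n\to\sigma_h$ in norm. The matrix of $a_n\sigma_hb_n$ is a continuous function of compact support on $Z_h$. Thus $\sigma_h\in\overline{\pi(D_h)}$, and (5.5.i) gives $\Pi(\mathcal T_g)\subseteq\overline{\pi(D_g)}$.

Conversely, every element of $C_c(B(g,\phi))$ is a convolution product of functions in the spaces $C_c(Z_{h_i})$. So it suffices to prove $\pi(f)\in\Pi(\mathcal T_h)$ for $f\in C_c(Z_h)$. By a partition of unity we may suppose that $f$ is supported in $Z_h\cap(W\times W')$, where $W\subseteq U_h$ and $W'\subseteq U_{h^{-1}}$ are open sets meeting each class at most once.

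This set is a bisection. Choose $b\in C_c(W')$ equal to one on $s(\operatorname{supp}f)$. Define $a\in C_c(W)$ by $a(x)=f(x,y)/\sigma_h(x,y)$ for $(x,y)$ in the bisection, and by zero elsewhere. Then $\pi(f)=a\sigma_hb$. ∎

## 6. The isomorphism

Put
$$J_1=\big\{d\in D_1:\lim_F\|\pi(d)Q_F\|=0\big\},$$
and let $J$ be the ideal of $C^*(\mathcal G)$ generated by $J_1$. If no potential has zeros, $J_1$ is simply $D_1\cap\ker\pi$.

**6.1. Theorem.** *Let $(C(X),G,V)$ be an étale interaction group over any discrete group. There is a surjective \*-homomorphism*
$$\Psi:C^*(\mathcal G)\to C(X)\rtimes_VG$$
*such that $\Psi(d)=q(t)$ whenever $d\in D_g$, $t\in\mathcal T_g$ and $\pi(d)=\Pi(t)$. It satisfies $\Psi(D_g)\subseteq C_g$ and $D_1\cap\ker\Psi=J_1$, and its kernel is $J$. Hence*
$$C(X)\rtimes_VG\;\cong\;C^*(\mathcal G)/J .$$

*Proof.* For $t\in\mathcal T_g$, (4.4) gives $\|q(t)\|^2=\|q(t^*t)\|\le\|\Pi(t)\|^2$. So $\Pi(t)\mapsto q(t)$ extends to a contraction $\kappa_g:B_g\to C_g$ with dense range. These maps satisfy
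$$\kappa_g(b)\kappa_h(b')=\kappa_{gh}(bb'),\qquad\kappa_g(b)^*=\kappa_{g^{-1}}(b^*).$$
By (5.6), the maps $\kappa_g\circ\pi$ combine to a \*-homomorphism on $\bigoplus_g\mathcal C_c(\mathcal G_g)$. Let $\Psi$ be its extension to $D$.

Then $\Psi=\kappa_g\circ\pi$ on $D_g$, and $\Psi(D_g)$ is dense in $C_g$. In particular $\Psi$ is onto. By (4.4) and (5.6),
$$\|\Psi(d)\|=\lim_F\|\pi(d)Q_F\|,\qquad d\in D_1,$$
so $D_1\cap\ker\Psi=J_1$.

Let $\bar\Psi:D/J\to C$ be the induced map, and let $\bar D_g$ be the closure of the image of $D_g$ in $D/J$. We have just seen that $\bar\Psi$ is injective on $\bar D_1$. By the C\*-identity, it maps each $\bar D_g$ isometrically onto $C_g$. Let $w_g\in\bar D_g$ be the element with $\bar\Psi(w_g)=q(v_g)$.

Each defining relation of $\mathcal T$, written for $w$, compares two elements of one space $\bar D_g$. These have the same image under $\bar\Psi$, so they are equal. We thus get a \*-homomorphism $\Theta:\mathcal T\to D/J$ with $\Theta(\mathcal T_g)\subseteq\bar D_g$ and $\bar\Psi\Theta=q$.

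A redundancy $k$ lies in $\mathcal T_1$ and satisfies $\bar\Psi\Theta(k)=0$, so $\Theta(k)=0$. Hence $\Theta$ factors through a right inverse $\bar\Theta$ of $\bar\Psi$. For $d\in\bar D_g$, the elements $d$ and $\bar\Theta\bar\Psi(d)$ of $\bar D_g$ have the same image under $\bar\Psi$, and so they coincide. Therefore $\bar\Theta$ is also a left inverse. ∎

## 7. The kernel

We now describe $J$ in terms of the groupoid. Let $\Phi:D\to\ell^\infty(X)$ be the positive contraction extending $f\mapsto f|_X$. An element $d\in D$ is *singular* if $\Phi(d^*d)$ vanishes off a meagre set. The singular elements form a closed two-sided ideal $J_{\rm sing}$, and $D/J_{\rm sing}$ is the *essential* C\*-algebra $C^*_{\rm ess}(\mathcal G)$ [13: §§4, 7].

**7.1. Lemma.** *For $d\in D_1$ one has $\Phi(d^*d)(x)=\|\pi(d)\delta_x\|^2$ for all $x$ outside a meagre set.*

*Proof.* For $f\in C_c(B(1,\phi))$, the numbers $\Phi(f)(x)$ and $\langle\pi(f)\delta_x,\delta_x\rangle$ can differ only when $x$ is a fixed point of $\phi$ which is not interior to the fixed point set. Such points form a nowhere dense set. Now approximate $d^*d$ by a sequence of finite sums of such functions. ∎

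We shall use the following facts [4: 5.6.16–5.6.18].

**(7.2)** *A Hausdorff étale groupoid $\mathcal R$ is amenable if and only if $C_r^*(\mathcal R)$ is nuclear. In that case $C^*(\mathcal R)=C_r^*(\mathcal R)$, and there is a net $m_i\in C_c(\mathcal R)$ such that the pointwise products $m_i\cdot b$ converge in norm to $b$, for every $b\in C_r^*(\mathcal R)$.*

**7.3. Theorem.** *If $\mathcal G$ is Hausdorff, then $\mathcal G_1$ is amenable and*
$$C(X)\rtimes_VG\cong C^*(\mathcal G|_Y).$$
*If moreover $V$ is non-degenerate, then $\Psi$ is an isomorphism.*

*Proof.* Here $\Phi$ takes values in $C(X)$. If $d\in D_1$ and $\pi(d)=0$, then $\Phi(d^*d)=0$ by (7.1) and continuity. So $C_r^*(\mathcal G_1)$ is a quotient of $\pi(D_1)$, which is nuclear by (4.4) and (5.6). Hence $\mathcal G_1$ is amenable, and so is $\mathcal G_1|_Y$.

Restriction of functions induces a surjection $D\to C^*(\mathcal G|_Y)$. Its kernel $K$ is the ideal generated by $C_0(X\setminus Y)$, as is standard for full groupoid C\*-algebras. By compactness, each $a\in C_c(X\setminus Y)$ vanishes on some $U_F$, so $a\in J_1$. Thus $K\subseteq J$.

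Conversely let $d\in J_1$. By (7.1), the inequality $\Phi(d^*d)\le\|\pi(d)Q_F\|^2$ holds on a dense subset of the open set $U_F$. It therefore holds on $\overline{U_F}\supseteq Y$, and so $\Phi(d^*d)$ vanishes on $Y$. The image of $d$ in $C^*(\mathcal G|_Y)$ lies in the closure of $C_c(\mathcal G_1|_Y)$, which by amenability is $C_r^*(\mathcal G_1|_Y)$. The canonical expectation on this algebra is faithful, so $d\in K$.

Hence $J=K$. The last assertion follows from (5.5.ii). ∎

**7.4. Theorem.** *If $V$ is non-degenerate, then $J_1=D_1\cap J_{\rm sing}$. If moreover $G$ is amenable, then*
$$C(X)\rtimes_VG\cong C^*_{\rm ess}(\mathcal G).$$

*Proof.* Given $d\in J_1$, choose a sequence $F_j$ with $\|\pi(d)Q_{F_j}\|\to0$. Then $\pi(d)\delta_x=0$ on $\bigcap_jU_{F_j}$, an intersection of dense open sets. By (7.1), $d$ is singular.

Conversely let $d\in D_1$ be singular, and let $\epsilon>0$. Choose $F$ and a finite sum $k$ of monomials of degree $1$, with supports in $F$, such that $\|\pi(d)-\Pi(k)\|<\epsilon$. Choose also $d_F\in D_1$ with $\pi(d_F)=p_F$.

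Fix $a\in A$. The element $d\,a\,d_F$ is singular, so $\pi(d)ap_F\delta_x=0$ for $x$ outside a meagre set. When $x\in U_F$, the vector $p_F\delta_x$ is a non-zero multiple of $\xi_{F,x}$. So for a dense set of $x\in U_F$,
$$E_F(|\hat k(a)|^2)(x)=\|\Pi(k)a\xi_{F,x}\|^2\le\epsilon^2\|a\xi_{F,x}\|^2=\epsilon^2E_F(|a|^2)(x).$$
By continuity the outer inequality holds on $U_F$. Since every class meets $U_F$, it holds on $X$. As $a$ is arbitrary, $\|q(k)\|\le\|k\|_F\le\epsilon$, whence $\|\Psi(d)\|\le2\epsilon$. Thus $d\in J_1$.

In particular $J\subseteq J_{\rm sing}$. Now let $G$ be amenable and let $d\in J_{\rm sing}$. The construction preceding (3.2) also gives an expectation $\mathcal E_D:D\to D_1$, and we have $\Phi\mathcal E_D=\Phi$ and $\Psi\mathcal E_D=\mathcal E\Psi$. So $\mathcal E_D(d^*d)^{1/2}$ lies in $D_1\cap J_{\rm sing}=J_1$. Hence $\mathcal E(\Psi(d)^*\Psi(d))=0$, and $\Psi(d)=0$ by (3.2). ∎

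When $\mathcal G$ is not Hausdorff, no other choice of groupoid will restore the conclusion of (7.3).

**7.5. Proposition.** *For non-degenerate $V$, the groupoid $\mathcal G$ is Hausdorff if and only if there is a conditional expectation from $C(X)\rtimes_VG$ onto $C(X)$.*

*Proof.* One implication follows from (7.3). Suppose that $\mathcal G$ is not Hausdorff, so that $X$ is not closed in $\mathcal G$. Take $\gamma=[1,\phi,y]\in\overline X\setminus X$. Then $y$ is a limit of points moved by $\phi$, and also a limit of points near which $\phi$ is the identity.

Take $f\in C_c(B(1,\phi))$ equal to one near $\gamma$, and suppose that $\Phi'$ is a conditional expectation onto $C(X)$. If $\phi(z)\ne z$, then $afa=0$ for some $a\in A$ with $a(z)=1$, so $\Phi'(\Psi(f))(z)=0$. If $z$ is close to $y$ and $\phi$ is the identity near $z$, then $fa=a$ for some such $a$, so $\Phi'(\Psi(f))(z)=1$. This contradicts continuity at $y$. ∎

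## 8. A converse

We now drop (5.2). By an *Exel–Renault model* for $V$ we mean the following data:

- an étale groupoid $\mathcal H$ with unit space $X$;
- a continuous cocycle $c:\mathcal H\to G$ for which $(r,c,s):\mathcal H\to X\times G\times X$ is injective;
- an isomorphism $C(X)\rtimes_VG\to C^*(\mathcal H)$ sending $q(a)$ to $a$, for $a\in C(X)$, and sending each $C_g$ onto the closure of $C_c(c^{-1}(g))$.

Such a groupoid is necessarily Hausdorff. The conclusion of [12: 6.6] provides a model in this sense.

**8.1. Theorem.** *An interaction group $(C(X),G,V)$, over any discrete group, has an Exel–Renault model if and only if every $E_F$ is faithful and étale. In that case $\mathcal G$ is such a model.*

*Proof.* Suppose that every $E_F$ is faithful and étale. Then all elements of $G$ are étale, and $V$ is non-degenerate.

Let $[1,\phi,y]\in\mathcal G_1$ satisfy $\phi(y)=y$. Write $\phi$ as a composition of branches of $h_1,\dots,h_k$, where $h_1\cdots h_k=1$, and let $F$ be the support of $v_{h_1}\cdots v_{h_k}$. Since $\sigma_{h_1}\cdots\sigma_{h_k}=p_F$, we have $p_F(\phi(z),z)>0$ for every $z\in\operatorname{dom}\phi$. So $z$ and $\phi(z)$ are $\sim_F$-equivalent points of $U_F$. By (5.3), $\phi$ is the identity near $y$.

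Thus $\mathcal G_1$ is principal, which means that $(r,c,s)$ is injective for the cocycle $c[g,\phi,y]=g$. In particular $\mathcal G$ is Hausdorff, and (7.3) shows that $\Psi^{-1}$ provides a model.

Conversely, suppose that a model is given. If $E_F(|a|^2)=0$, then $\|a\|_F=0$, so $q(a)=0$ and $a=0$. Thus $V$ is non-degenerate.

The groupoid $\mathcal R=c^{-1}(1)$ is an étale equivalence relation, and there are canonical surjections $C^*(\mathcal R)\to C_1\to C_r^*(\mathcal R)$. By (3.2) and (7.2), $\mathcal R$ is amenable and $C_1=C_r^*(\mathcal R)$.

Fix $F$. View the projection $e=q(e_F)$ as a continuous function on $\mathcal R$, extended by zero to $X\times X$. Put $\rho(x)=e(x,x)$. Then $\rho$ is continuous, and $|e(x,y)|^2\le\rho(x)\rho(y)$.

We claim that every class $K$ of $\sim_F$ meets $\{\rho>0\}$. Otherwise $e$ vanishes on $r^{-1}(K)$. By (7.2) there is $b=m_i\cdot e\in C_c(\mathcal R)$ with $\|e-b\|<1/2$, and $b$ also vanishes on $r^{-1}(K)$. Write $b$ as a finite sum of functions supported on bisections, each vanishing on $r^{-1}(K)$. On such functions the C\*-norm is the supremum norm. Hence $\|ab\|<1/2$ whenever $0\le a\le1$ is supported in a sufficiently small neighbourhood of $K$.

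Since $K$ is a fibre of the map from $X$ to the spectrum of $A_F$, we may choose such an $a$ in $A_F$, with $a=1$ on $K$. Then $\|ae\|<1=\|a\|$, contradicting (2.5.iii). This proves the claim.

Evaluating $eae=E_F(a)e$ at $(x,x)$ gives
$$E_F(a)(x)\,\rho(x)=\sum_y|e(x,y)|^2a(y),\qquad a\in A.$$
So if $\rho(x)>0$, the measure $a\mapsto E_F(a)(x)$ is purely atomic. It has mass $\rho(x)$ at $x$, and mass zero wherever $\rho$ vanishes. The measure depends only on the class of $x$, and every class contains such an $x$. Therefore $E_F$ is atomic with potential $\rho$. ∎

## 9. Example: semigroup actions

Let $P\ni1$ be a subsemigroup of $G$ with $G=P^{-1}P$. Let $\theta$ be a right action of $P$ on $X$ by surjective local homeomorphisms, so that $\theta_n\theta_m=\theta_{mn}$. Let $\omega:P\times X\to[0,1]$ be continuous in the second variable and satisfy
$$\sum_{\theta_n(x)=y}\omega(n,x)=1,\qquad\omega(nm,x)=\omega(n,x)\,\omega(m,\theta_n(x)).$$
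Put $\alpha_n(f)=f\circ\theta_n$ and $L_n(f)(y)=\sum_{\theta_n(x)=y}\omega(n,x)f(x)$.

The cocycle $\omega$ is *coherent* precisely when the expectations $\alpha_nL_n$ commute [12: 2.4, 2.7]. In that case $V_{n^{-1}m}=L_n\alpha_m$ is an interaction group [12: 2.8]. We assume coherence, and nothing further.

**9.1. Theorem.**

(i) *The interaction group $V$ is étale, and $\mathcal G$ is generated by the germs $[n^{-1},\theta_n,x]$ with $n\in P$ and $\omega(n,x)>0$. In particular $C(X)\rtimes_VG\cong C^*(\mathcal G)/J$.*

(ii) *If $G$ is amenable and each $\omega(n,\cdot)$ has nowhere dense zero set, then $C(X)\rtimes_VG\cong C^*_{\rm ess}(\mathcal G)$.*

(iii) *Suppose that $G=PP^{-1}$. Let $\mathcal G_\omega$ be the open subgroupoid of $\mathcal G_\theta$ generated by the triples $(x,n,\theta_n(x))$ with $\omega(n,x)>0$. Then*
$$C(X)\rtimes_VG\cong C^*(\mathcal G_\omega|_Y),\qquad Y=\bigcap_{n\in P}\overline{\{x:\omega(n,x)>0\}}.$$
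*If $\omega$ never vanishes, this algebra is $C^*(\mathcal G_\theta)$, whether or not $G$ is amenable.*

*Proof.* (i) For $n\in P$, the expectation $E_n=\alpha_nL_n$ has potential $\omega(n,\cdot)$, and $E_{n^{-1}}=\mathrm{id}$. So $P\cup P^{-1}$ consists of étale elements, and
$$Z_n=\{(x,\theta_n(x)):\omega(n,x)>0\}.$$
Since $V_{n^{-1}m}=V_{n^{-1}}V_m$, we may apply (5.5.iii) and (6.1).

(ii) The positive maps $L_n$ and $\alpha_m$ are faithful, and hence so is every $E_g$. Apply (7.4).

(iii) By [12: 3.2], $\mathcal G_\theta$ is an étale groupoid, and it is clearly Hausdorff. Send $(x,g,y)\in\mathcal G_\omega$ to $[g,\phi,y]$, where $\phi$ is the homeomorphism defined by a small open bisection containing $(x,g,y)$. This homomorphism is onto $\mathcal G$ by (i). It is injective because the germ determines $x$, $g$ and $y$. It carries small open bisections onto open bisections, so it is a homeomorphism. Thus (7.3) applies.

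To identify $Y$, fix $F$. Since $G=PP^{-1}$, there is $n\in P$ with $g^{-1}n\in P$ for all $g\in F$. Writing $n=gm$ and using $V_{m^{-1}}V_m=\mathrm{id}$, we get $V_n=V_gV_m$, so $A_n\subseteq A_g$. Hence $E_FE_n=E_n$, and $U_n\subseteq U_F$ by (4.2). This gives the formula for $Y$.

If $\omega$ never vanishes, then $Y=X$. Also $\mathcal G_\omega=\mathcal G_\theta$, because $(x,nm^{-1},y)=(x,n,\theta_n(x))\,(y,m,\theta_m(y))^{-1}$. ∎

In the last case $\sigma_n$ is the image under $\pi$ of the isometry $S_n$ of [12: 4.2]. So $\Psi$ is the inverse of the homomorphism considered in [12: 6.6].

**9.2. Examples.** (a) Let $P$ be the semigroup of non-singular integer $2\times2$ matrices, acting on the right on $\mathbf R^2/\mathbf Z^2$, and let $\omega(n,x)=1/|\det n|$. Each $E_n$ is the average over a finite subgroup of the torus, so $\omega$ is coherent. The group $G=GL_2(\mathbf Q)$ is not amenable, and (9.1.iii) gives $C^*(\mathcal G_\theta)$.

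(b) Let $\mathbf N$ act by the shift on $\{0,1\}^{\mathbf N}$, with $\omega(n,x)=[x_0=\dots=x_{n-1}=0]$. Then $Y$ is a single point and $\mathcal G_\omega|_Y=\mathbf Z$. The crossed product is $C(\mathbf T)$, whereas $C^*(\mathcal G_\theta)=\mathcal O_2$. So the groupoid must indeed be changed when $\omega$ has zeros.

## 10. A counter-example

We finish with an action satisfying every hypothesis of [12: 6.6] except $G=PP^{-1}$, for which $J\ne0$. The singular element is modelled on Exel's example of reflections of a cross [9].

Let $K\subseteq[-1,1]^4$ be the union of the four coordinate axes, indexed by $\mathbf Z/4$, and let $W=\{\pm1\}\times K$. Let $\tau_j:W\to W$ change the sign of the first factor and the sign of the $j$-th coordinate in $K$. The $\tau_j$ are commuting involutions without fixed points. Let $u$ be the cyclic permutation of coordinates for which $u^{-1}\tau_ju=\tau_{j+1}$.

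Put $\overline W=W/\langle\tau_0\rangle$ and
$$X=\prod_{i<0}\overline W\times\prod_{i\ge0}W .$$
Define $T:X\to X$ by $T(x)_i=x_{i+1}$ for $i\ne-1$, and by letting $T(x)_{-1}$ be the class of $x_0$ in $\overline W$. This is a two-to-one covering map. For $i\ge0$, let $u_i$ apply $u$ in the $i$-th coordinate. Then $u_iT=Tu_{i+1}$.

Let $G=(\mathbf Z/4)\wr\mathbf Z$. It is generated by $t$ and commuting elements $b_i$ of order four, $i\in\mathbf Z$, with $tb_it^{-1}=b_{i+1}$. Let $N$ be the subgroup generated by the $b_i$ with $i\ge0$, and put
$$P=\{bt^k:b\in N,\ k\ge0\}.$$
For $g\in G$ we have $t^kg\in P$ when $k$ is large, so $G=P^{-1}P$. On the other hand $b_{-1}\notin PP^{-1}$.

For $b=\prod_ib_i^{j_i}\in N$, set
$$\theta_{bt^k}=T^k\circ\prod_iu_i^{j_i},\qquad\omega(bt^k,x)=2^{-k}.$$
The relation $u_iT=Tu_{i+1}$ shows that $\theta$ is a right action, and $\omega$ is a normalized cocycle. The expectation $E_{bt^k}$ is the product, over $0\le i<k$, of the averages with respect to $\tau_{j_i}$ acting in the $i$-th coordinate. All these averages commute, so $\omega$ is coherent.

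**10.1. Proposition.** *For this action $C(X)\rtimes_VG\cong C^*_{\rm ess}(\mathcal G)$, and $J\ne0$. There is no Hausdorff étale groupoid with unit space $X$ whose full or reduced C\*-algebra is isomorphic to $C(X)\rtimes_VG$ by a map fixing $C(X)$.*

*Proof.* The group $G$ is amenable and $\omega$ never vanishes, so (9.1.ii) gives the isomorphism.

Let $\tau_j$ act on $X$ in the coordinate $x_0$. It is the non-trivial deck transformation of $\theta_n$, where $n=b_0^jt$. So its germs form a compact open bisection of $\mathcal G_1$. Let $w_j$ be the characteristic function of this bisection. The $w_j$ are commuting unitaries. Put
$$d=(1-w_0w_1)(1-w_2w_3)\in D_1 .$$

Every point of $X$ is fixed by $\tau_0\tau_1$ or by $\tau_2\tau_3$, according to the axis on which the $K$-component of $x_0$ lies. Hence $\pi(d)=0$, and so $d\in J_1$.

Now let $x\in X$ satisfy $x_0=(1,0)$, where $0$ is the centre of $K$. None of $\tau_0\tau_1$, $\tau_2\tau_3$ and $\tau_0\tau_1\tau_2\tau_3$ is the identity near $x$. Therefore $\Phi(d)(x)=1$, and $d\ne0$.

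Thus $J\ne0$, and $\mathcal G$ is not Hausdorff by (7.3). By (7.5) there is no conditional expectation from the crossed product onto $C(X)$. The full and reduced C\*-algebras of a Hausdorff étale groupoid with unit space $X$ both admit one. ∎
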